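\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\dd}{\mathord{\ooalign{$\Diamond$\cr\hidewidth$\cdot$\hidewidth\cr}}}
\newcommand{\els}{[{\neq}]}
\newcommand{\LL}{\mathcal L}
\newcommand{\up}{{\uparrow}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Val}{{\rm Val}}
\newcommand{\See}{{\rm See}}
\newcommand{\Nx}{{\rm Next}}
\newcommand{\Lad}{{\rm Lad}}
\newcommand{\Grz}{{\rm Grz}}
\newcommand{\Lob}{\text{\rm L\"ob}}
\newcommand{\Max}{{\rm Max}}
\newcommand{\Grow}{{\rm Grow}}
\newcommand{\Stop}{{\rm Stop}}
\newcommand{\Step}{{\rm Step}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

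\title{The price of puncturing:\\
On transfer of topological completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modal logics of space may be based on the closure or on the Cantor derivative, and each may be enriched with the universal modality or with the `elsewhere' modality.
Kudinov and Shehtman asked whether these enrichments preserve topological completeness.
We show that the universal modality does, but `elsewhere' does not.
Neither does the passage from closure to derivative, even when `elsewhere' is already available.
No further axioms or effective rules can repair these failures: in each case, a finitely axiomatized logic with the finite model property defines a class of spaces whose logic in the richer language is $\Sigma^1_1$-hard.
\end{abstract}

\section{Introduction}

A set of modal axioms can be read in two ways.
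It is a description of a class of topological spaces, namely those on which the axioms are valid, and it is also a tool for reasoning about these spaces.
The axioms are {\em complete} when the tool matches the description, so that everything valid on the class can be derived.
Now suppose that we keep the spaces, but learn to say more about them.
One would hope that the old axioms, together with the general laws of the new operators, are still enough.

There are two standard ways of saying more.
The first, which goes back to McKinsey and Tarski~\cite{MT}, replaces the interior modality $\boxdot$ by the modality $\Box$ dual to the Cantor derivative, which looks at punctured neighborhoods.
The second adds a global modality: either $\forall$, `everywhere'~\cite{GP,Sh99}, or its punctured version $\els$, `everywhere else'~\cite{GG,Ku06}.
This gives six languages, which were studied systematically by Kudinov and Shehtman~\cite{KS}.
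Among their concluding questions is the following.
If $L$ is topologically complete, do its minimal extensions by $\forall$ and by $\els$ axiomatize the class of all $L$-spaces?

In this paper we answer this question, and the corresponding one for each of the twelve proper inclusions between the six languages.
Completeness transfers from $\boxdot$ to $\boxdot,\forall$ and from $\Box$ to $\Box,\forall$; this is a routine argument, given in Section~\ref{secTransfer}.
Our main result, Theorem~\ref{thmMain}, is that it fails to transfer in the other ten cases, and that the failure does not depend on the choice of calculus.
In each case there is a finite set of axioms which is complete and decidable in the smaller language, while the logic of its spaces in the larger language is not even recursively enumerable.

The counterexamples are defined in Section~\ref{secAxioms}.
Their axioms simulate a counter machine along a `ladder' of points, but the ladder is only required to grow for as long as certain points agree on its rungs.
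A punctured modality can enforce this agreement forever, by stating that the points in question are unique, or isolated from each other.
A formula of the smaller language can only enforce a finite amount of it.
In Sections~\ref{secSel} and~\ref{secFMP} we turn the latter observation into a proof of the finite model property, and in Section~\ref{secHard} we turn the former into a lower bound.

\section{Topological languages}

Formulas are built from propositional variables using the Boolean connectives and modalities.
A {\em valuation} on a topological space $X$ assigns a set $\val p\subseteq X$ to each variable.
It extends to all formulas by the Boolean operations and the following clauses:
\begin{itemize}
\item $x\in\val{\boxdot\varphi}$ iff $x$ has a neighborhood $U$ with $U\subseteq\val\varphi$;
\item $x\in\val{\Box\varphi}$ iff $x$ has a neighborhood $U$ with $U\setminus\{x\}\subseteq\val\varphi$;
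\item $x\in\val{\forall\varphi}$ iff $X\subseteq\val\varphi$;
\item $x\in\val{\els\varphi}$ iff $X\setminus\{x\}\subseteq\val\varphi$.
\end{itemize}
We write $\dd$ for $\neg\boxdot\neg$, so that $\val{\dd\varphi}$ is the closure $\cl\val\varphi$.
A formula is {\em valid} on $X$ if it holds at every point under every valuation.

We consider the languages $\LL_\boxdot$, $\LL_{\boxdot\forall}$, $\LL_{\boxdot\neq}$, $\LL_\Box$, $\LL_{\Box\forall}$ and $\LL_{\Box\neq}$, whose primitive modalities are shown in the subscript.
When $\Box$ is primitive, $\boxdot\varphi$ abbreviates $\varphi\wedge\Box\varphi$, and when $\els$ is primitive, $\forall\varphi$ abbreviates $\varphi\wedge\els\varphi$.
With these conventions the languages are ordered by inclusion, as in Figure~\ref{figMain}.

Many of our spaces will be posets.
In a poset, or more generally a preorder, we say that $x$ {\em sees} $y$, or that $y$ is {\em above} $x$, if $x\leq y$, and that $x$ sees a set if it sees one of its elements.
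We write $\up x$ for the set of points above $x$.
A poset is a topological space whose open sets are the upsets; here $\boxdot$ quantifies over all $y\geq x$, and $\Box$ over all $y>x$.
A poset is {\em Noetherian} if it has no infinite strictly ascending chain.
It is well known~\cite{CZ} that Noetherian posets validate the Grzegorczyk and L\"ob formulas
\[
\Grz:=p\to\dd\big(p\wedge\neg\dd(\neg p\wedge\dd p)\big),
\qquad
\Lob:=\Box(\Box p\to p)\to\Box p .
\]

\section{Transfer between languages}\label{secTransfer}

Each language has a basic calculus, which is sound for all spaces~\cite{KS}.
It is the normal modal logic with the following axioms for its primitive modalities:
\begin{itemize}
\item for $\boxdot$, those of $\sf S4$;
\item for $\Box$, the axiom $p\wedge\Box p\to\Box\Box p$;
\item for $\forall$, those of $\sf S5$, and $\forall p\to\boxdot p$;
\item for $\els$, the axioms $p\to\els\neg\els\neg p$ and $p\wedge\els p\to\els\els p$, together with $\forall p\to\boxdot p$ if $\boxdot$ is primitive, or $\els p\to\Box p$ if $\Box$ is.
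\end{itemize}
Whether they are primitive or not, $\boxdot$ provably satisfies $\sf S4$, and $\forall$ satisfies $\sf S5$ and $\forall p\to\boxdot p$.

\begin{definition}
For $A\subseteq\LL$, let $\Der_\LL(A)$ be the least normal logic in $\LL$ containing the basic calculus and $A$.
Let $\Val_\LL(A)$ be the set of $\LL$-formulas valid on every space that validates $A$.
We say that $A$ is {\em complete in $\LL$} if these two sets coincide.
It has the {\em finite model property in $\LL$} if every $\LL$-formula outside of $\Der_\LL(A)$ is refuted on a finite space that validates $A$.

For $\LL\subsetneq\LL'$, {\em completeness transfers from $\LL$ to $\LL'$} if every $A\subseteq\LL$ which is complete in $\LL$ is complete in $\LL'$.
\end{definition}

A finite set $A$ with the finite model property is complete, and $\Der_\LL(A)$ is then decidable.
For a unimodal logic $L$, the extensions $\Der_{\LL'}(L)$ by a global modality are the logics $L\mathbf U$, $L\mathbf D$ and $L\mathbf D^+$ of~\cite{KS}.

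\begin{figure}
\centering
\begin{tikzpicture}[thick,->,xscale=2.4,yscale=1.4]
\node (a) at (0,0) {$\LL_\boxdot$};
\node (b) at (1,0) {$\LL_{\boxdot\forall}$};
\node (c) at (2,0) {$\LL_{\boxdot\neq}$};
\node (d) at (0,1) {$\LL_\Box$};
\node (e) at (1,1) {$\LL_{\Box\forall}$};
\node (f) at (2,1) {$\LL_{\Box\neq}$};
\draw (a)--(b); \draw (d)--(e);
\draw[dashed] (b)--(c); \draw[dashed] (e)--(f);
\draw[dashed] (a)--(d); \draw[dashed] (b)--(e); \draw[dashed] (c)--(f);
\end{tikzpicture}
\caption{Inclusions between the six languages. We show that completeness transfers along the two solid arrows, and along no path containing a dashed arrow.}
\label{figMain}
\end{figure}

For Kripke semantics, transfer questions were raised by Goranko and Passy~\cite{GP} and by Gargov and Goranko~\cite{GG}.
In that setting, Bezhanishvili and ten Cate~\cite{BtC} showed that adding nominals, which are closely related to $\els$, may destroy decidability and the finite model property.
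On the topological side, Kudinov and Shehtman~\cite{KS} obtained positive results; for example, every set of variable-free axioms is complete in $\LL_{\Box\neq}$.
As for the vertical arrows, Kuznetsov and Muravitsky~\cite{KM} proved that adding $\Box$ and $\Lob$ to an $\LL_\boxdot$-logic containing $\Grz$ is always conservative, and Fern\'andez-Duque~\cite{FD} showed that $\LL_\Box$ defines a class of spaces which $\LL_{\boxdot\neq}$ does not.

The two positive cases follow from the usual elimination of nested occurrences of $\forall$, as in~\cite{GP}.

\begin{lemma}\label{lemUniv}
Completeness transfers from $\LL_\boxdot$ to $\LL_{\boxdot\forall}$ and from $\LL_\Box$ to $\LL_{\Box\forall}$.
\end{lemma}

\begin{proof}
Let $\LL\subsetneq\LL'$ be one of these pairs, let $A$ be complete in $\LL$, and let $\varphi$ belong to a maximal $\Der_{\LL'}(A)$-consistent set $\Delta$.
We must satisfy $\varphi$ on a space validating $A$.
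For a subformula $\psi$ of $\varphi$, obtain $\psi^\circ\in\LL$ by replacing each outermost subformula $\forall\chi$ by $\top$ if $\forall\chi\in\Delta$, and by $\bot$ otherwise.
The axioms for $\forall$ give $\forall(\psi\leftrightarrow\psi^\circ)\in\Delta$.
Let $\eta$ be the conjunction of the $\chi^\circ$ for subformulas $\forall\chi\in\Delta$, so that $\forall\boxdot\eta\in\Delta$.

Let $\xi$ be either $\varphi^\circ$, or $\neg\chi^\circ$ for a subformula $\forall\chi\notin\Delta$.
Then $\neg\forall\neg(\boxdot\eta\wedge\xi)\in\Delta$, so $\boxdot\eta\wedge\xi$ is $\Der_\LL(A)$-consistent and has a model on a space validating $A$.
Restrict this model to the open set $\val{\boxdot\eta}$, and take the topological sum over all $\xi$.
Open subspaces and sums preserve truth and validity of $\LL$-formulas.
Thus the sum validates $A$, satisfies $\varphi^\circ$ somewhere, and satisfies $\chi^\circ$ everywhere if and only if $\forall\chi\in\Delta$.
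By induction $\val\psi=\val{\psi^\circ}$ for all subformulas $\psi$, so it satisfies $\varphi$.
\end{proof}

\section{Two sets of axioms}\label{secAxioms}

In this section we define finite sets $A_1,A_2\subseteq\LL_\boxdot$.
The first will become unaxiomatizable when $\els$ is added, and the second when $\Box$ is.
Both describe a machine.
The technique of representing its counters on a ladder of width two is that of Chagrov; see~\cite[Chapter 16]{CZ}.

A {\em machine} has states $1,\dots,N$, counters $1,\dots,k$, and finitely many instructions $(s,j,o,s')$, where $s,s'$ are states, $j$ is a counter and $o$ is one of $\sf inc$, $\sf dec$, $\sf zero$, $\sf any$.
Such an instruction allows a step
\[(s;n_1,\dots,n_k)\to(s';n'_1,\dots,n'_k)\]
between {\em configurations} if $n'_l=n_l$ for $l\neq j$ and, respectively, $n'_j=n_j+1$, $n_j=n'_j+1$, $n_j=n'_j=0$, or $n'_j\in\mathbb N$ is arbitrary.
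A configuration is {\em terminating} if no infinite sequence of steps starts from it.

\begin{lemma}\label{lemMachine}
There are a machine, a state $h$, and computable sequences of configurations $(c_m)$ and $(c'_m)$ such that:
\begin{enumerate}
\item $\{m: c_m\text{ is not terminating}\}$ is $\Sigma^1_1$-hard;
\item each $c'_m$ is terminating, and it is undecidable whether the state $h$ can be reached from $c'_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three kinds of instruction suffice to compute any recursive function deterministically~\cite{Minsky}.
By Kleene's normal form~\cite{Rogers}, some $\Sigma^1_1$-complete set has the form $\{m:\exists g\in\mathbb N^{\mathbb N}\,\forall n\ Q(m,g{\restriction}n)\}$ with $Q$ recursive.
From $c_m$, the machine keeps the code of an initially empty sequence $\sigma$.
It repeatedly evaluates $Q(m,\sigma)$, stops if this is false, and otherwise uses $\sf any$ to append a number to $\sigma$.
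From $c'_m$, using other states, it guesses $n$, simulates the $m$th Turing machine for $n$ steps, and stops, entering $h$ just in case the simulation has halted.
\end{proof}

Fix such a machine and put $K=k+N+7$.
We need to divide points into sorts in a way that does not depend on the valuation, and we do so by counting maximal points.
Call a poset {\em ranked} if it is Noetherian and each point sees at most $K$ maximal points.
The {\em rank} of a point is the number of maximal points that it sees.
Define
\[
\mu_j:=\boxdot\Big(q_j\wedge\bigwedge_{l<j}\neg q_l\Big),
\qquad
\Max:=\neg\bigwedge_{j=1}^{K+1}\dd\mu_j,
\]
and let $\rho_n$ be the Boolean combination stating that exactly $n$ of $\dd\mu_1,\dots,\dd\mu_K$ are true.
For counters $j$ and states $s$, we abbreviate
\begin{gather*}
\Lambda:=\rho_2\vee\rho_3\vee\rho_4\vee\rho_5,\qquad
P_j:=\rho_{5+j},\qquad S_s:=\rho_{5+k+s},\\
I:=\rho_{K-1},\qquad T:=\rho_K.
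\end{gather*}

\begin{lemma}\label{lemRank}
Every ranked poset validates $\Grz$ and $\Max$.
If $T$ holds at a point $a$ under some valuation, then above $a$, each $\rho_n$ holds exactly at the points of rank $n$.
\end{lemma}

\begin{proof}
The sets $\val{\mu_j}$ are disjoint upsets, and each of them that $a$ sees contains a maximal point above $a$.
This gives $\Max$.
If $T$ holds at $a$, then $\val{\mu_1},\dots,\val{\mu_K}$ contain one each of the $K$ maximal points above $a$.
A point above $a$ satisfies $\dd\mu_j$ if and only if it sees the $j$th of these.
\end{proof}

For a triple of formulas $\bar r=(r_0,r_1,r_2)$, define
\begin{align*}
\See(\bar r)&:=\dd r_0\wedge\dd r_1\wedge\dd r_2,\\
\Nx(\bar r)&:=\Lambda\wedge\dd r_0\wedge\dd r_1\wedge\neg\dd r_2,\\
\Lad(\bar r)&:=\boxdot(r_0\to\Lambda\wedge\neg\dd r_1\wedge\neg\dd r_2)
\wedge\boxdot(r_1\to\Lambda\wedge\neg\dd r_0\wedge\neg\dd r_2)\\
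&\qquad\wedge\boxdot(r_2\to\Lambda\wedge\neg\dd r_1),
\end{align*}
and let $\bar r^+:=(r_1,r_2,\Nx(\bar r))$.
Intuitively, $\Lad(\bar r)$ says that $\bar r$ marks three consecutive rungs of a ladder, and $\bar r^+$ shifts the marks by one rung.
Since $\dd\Nx(\bar r)$ implies both $\dd r_0$ and $\dd r_1$, the following are theorems of $\sf S4$:
\begin{equation}\label{eqShift}
\Lad(\bar r)\to\Lad(\bar r^+),\qquad \See(\bar r^+)\to\See(\bar r).
\end{equation}

The two sets of axioms use different notions of agreement between the points satisfying $I$.
Put
\[
\gamma_1(\psi):=\dd I\wedge\boxdot(I\to\psi),
\qquad
\gamma_2(\psi):=\dd\big(I\wedge\boxdot(I\to\psi)\big),
\]
and $\Gamma_i(\bar r):=\Lad(\bar r)\wedge\gamma_i(\See(\bar r))$.
For a triple $\bar r$ of new variables, let
\begin{align*}
\Grow_i&:=T\wedge\Gamma_i(\bar r)\to\dd\big(I\wedge\See(\bar r^+)\big),\\
\Stop&:=T\wedge\Gamma_2(\bar r)\to\dd\big(I\wedge\See(\bar r)\wedge\neg\dd\Nx(\bar r)\big).
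\end{align*}

It remains to describe the instructions.
Write $\langle\psi,\chi\rangle$ for $\dd\psi\wedge\neg\dd\chi$, and let
\[
C(s;\psi_1,\dots,\psi_k):=S_s\wedge\bigwedge_{l=1}^k\dd(P_l\wedge\psi_l).
\]
Take disjoint triples $\bar r^0,\dots,\bar r^k$ of new variables.
For an instruction $e=(s,j,o,s')$, put $\psi_l=\psi'_l=\langle r^l_0,r^l_1\rangle$ when $l\neq j$, and define $\psi_j,\psi'_j$ by the table
\[
\begin{array}{c|cccc}
o&\sf inc&\sf dec&\sf zero&\sf any\\ \hline
\psi_j&\langle r^j_0,r^j_1\rangle&\langle r^j_1,r^j_2\rangle&\langle\rho_2,\rho_3\rangle&\langle r^j_0,r^j_1\rangle\\[2pt]
\psi'_j&\langle r^j_1,r^j_2\rangle&\langle r^j_0,r^j_1\rangle&\langle\rho_2,\rho_3\rangle&\langle r^0_0,r^0_1\rangle
\end{array}
\]
Let $C_e:=C(s;\psi_1,\dots,\psi_k)$, $C'_e:=C(s';\psi'_1,\dots,\psi'_k)$, and
\[
\Step_{i,e}:=T\wedge\bigwedge_{l=0}^k\Gamma_i(\bar r^l)\wedge\dd C_e
\to\dd\big(T\wedge\dd I\wedge\dd C'_e\wedge\neg\dd C_e\big).
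\]

\begin{definition}
For $i\in\{1,2\}$, the set $A_i$ consists of $\Grz$, $\Max$, $\Grow_i$, the formulas $\Step_{i,e}$ for all instructions $e$ and, if $i=2$, the formula $\Stop$.
\end{definition}

\section{Selections}\label{secSel}

To build finite models, we need a version of the selective filtration of Fine and Zakharyaschev (see~\cite{Fine85} and~\cite[Chapter 9]{CZ}) which can be carried out in stages.
We give it in full.

A {\em general frame} is a preorder $W$ with a Boolean algebra of {\em admissible} subsets, such that the set of points seeing an admissible set is admissible.
It validates a formula if the formula holds everywhere whenever the variables denote admissible sets.
A {\em coloring} of an admissible set is a function on it with finitely many values and admissible fibers.
Throughout this section, $W$ is a general frame validating $\Grz$.

\begin{lemma}\label{lemMono}
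Given a coloring of an admissible set $U$, every $x\in U$ sees some $y\in U$ such that $U\cap\up y$ is monochromatic.
\end{lemma}

\begin{proof}
Choose $x'\in U$ above $x$ so that the set of colors of $U\cap\up x'$ is minimal, and let $B$ be the color class of $x'$.
By minimality, all points of $U\cap\up x'$ see $B$.
By $\Grz$, there is $y\in B$ above $x'$ such that every point above $y$ which sees $B$ belongs to $B$.
Hence $U\cap\up y\subseteq B$.
\end{proof}

\begin{definition}
Let $f$ be a partial map from $W$ onto a finite poset $F$, with admissible fibers.
The {\em trace} of $x\in W$ is $\tr(x):=f(\up x\cap\dom f)$.
We say that $f$ is a {\em selection} if $\tr(x)=\up f(x)$ for all $x\in\dom f$.
\end{definition}

For a selection, each trace is an upset of $F$, and $\tr$ is a coloring of $W$.

\begin{lemma}\label{lemExtend}
Let $f$ be a selection onto $F$, and let $U$ be an admissible set with a coloring, such that no point of $\dom f$ sees $U$.
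Then $f$ extends to a selection $f'$ onto a poset containing $F$ as an upset, such that:
\begin{enumerate}
\item the old fibers are unchanged, and the new ones are monochromatic subsets of $U$;
\item every point of $U$ sees a point of $U\cap\dom f'$ of its own color.
\end{enumerate}
\end{lemma}

\begin{proof}
We define selections $f_n$ and admissible sets $U_n$, with no point of $\dom f_n$ seeing $U_n$.
Start with $f_0=f$ and $U_0=U$.
Label each point of $U_n$ by its color and its trace under $f_n$.
Let $E_n$ be the admissible set of those $x\in U_n$ for which the label is constant on $U_n\cap\up x$.
For each label $(\kappa,\tau)$ occurring in $E_n$, add to the poset a new minimal point whose strict successors are the elements of $\tau$, and map to it the points of $E_n$ with this label.
This defines $f_{n+1}$.
If $x\in E_n$, then $U_n\cap\up x$ lies in the fiber of $x$, and the points of $\dom f_n$ keep their traces, so $f_{n+1}$ is a selection.
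Let $U_{n+1}$ consist of the points of $U_n$ which see no point of $E_n$ of their own color.
It is disjoint from $E_n$, so no point of $\dom f_{n+1}$ sees it.

By Lemma~\ref{lemMono}, each point of $U_l$ sees $E_l$.
So if $U_n\neq\varnothing$, there are points $x_n\leq\dots\leq x_0$ with $x_l\in E_l$.
Their colors are distinct, because $x_{l'}\in U_{l+1}$ for $l'>l$.
Thus $U_n$ is empty when $n$ is the number of colors, and we take $f'=f_n$.
\end{proof}

\section{The finite model property}\label{secFMP}

Fix $i\in\{1,2\}$, a general frame $W$ validating $A_i$, and a coloring $\tp$ of $W$, whose values we call {\em types}.
Fix also a finite set of {\em named} points, each of which is the only point of its type.
If $i=1$, we require this set to be empty.

We will construct a finite poset $G$ which validates $A_i$ and does not duplicate any named point.
The reason for this requirement is the observation, used for maps between spaces in~\cite{FD}, that a finite set of formulas with $\els$ can detect duplication only at the finitely many points which it defines uniquely.

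\paragraph{The selection.}
For each type $\tau$, let $Q_\tau$ be the set of points which see only points of type $\tau$.
These are disjoint admissible upsets.
The {\em rank} of $x\in W$ is the number of them that $x$ sees.
It is at least $1$ by Lemma~\ref{lemMono} and at most $K$ by $\Max$, and it does not increase as we move up.

Start with the selection that collapses each nonempty $Q_\tau$ to a point of an antichain.
For $n=1,\dots,K$ in turn, apply Lemma~\ref{lemExtend} to the set of points of rank $n$ not yet in the domain.
Its hypothesis holds, since the current domain consists of the upsets $Q_\tau$ and of points of smaller rank.
At each stage, color points by their type and current trace, with one refinement.
After stage $5$, partition the points of ranks $2,\dots,5$ that are {\em outside} of the domain according to their type and trace, and call the parts {\em blocks}; these traces will not change any more.
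At stages $K-1$ and $K$, the color of a point also records which blocks it sees.

Let $f$ be the resulting selection onto $F$.
From now on, traces refer to $f$, and for $b\in F$ the set $\up b$ is computed in $F$.
Type and rank are constant on fibers, and so is the set of blocks seen if the rank is at least $K-1$.
The maximal points of $F$ are the images of the $Q_\tau$, so $F$ is ranked and $f$ preserves rank.
For each $y\in W$ we may choose $\hat y\in\dom f$ above $y$, with $\hat y=y$ if $y\in\dom f$, such that:
\begin{itemize}
\item[$(*)$] $y$ and $\hat y$ have the same type and the same rank $n$; their traces have the same elements of rank less than $n$; and if $n\geq K-1$, they see the same blocks.
\end{itemize}

\paragraph{The poset $G$.}
The poset $F$ may lack the rungs demanded by $\Grow_i$.
We will add them, but hide them from the topmost points of rank $K-1$, so that they do not create new demands.

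Call $b\in F$ {\em final} if it has rank $K-1$ and sees no other point of that rank.
Call it {\em active} if it has rank at least $K-1$ and is not final.
The points of $G$ are those of $F$, a new point $z_Z$ for each block $Z$, and a new point $b^*$ for each $b\in F$ of rank $K-1$ which is not the image of a named point.
For $b\in F$ of rank at least $K-1$, let $\mathcal Z(b)$ be the set of those $z_Z$ such that the points of $f^{-1}(b)$ see $Z$.
The strict successors of a point of $G$ are as follows.
\begin{itemize}
\item For $z_Z$: the common trace of the points of $Z$.
\item For $b^*$: the elements of $(\up b\setminus\{b\})\cup\mathcal Z(b)$ and, if $i=2$, also $b$.
\item For $b\in F$: the elements of $\up b\setminus\{b\}$; if $b$ is active, also those of $\mathcal Z(b)$; and if $b$ has rank $K$, also all existing points $a^*$ with $a\in\up b$.
\end{itemize}
This relation is irreflexive.
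It is also transitive, by three observations: the successors of any $z_Z\in\mathcal Z(b)$ lie in $\up b$ and have rank at most $5$; if $a\in\up b$ has rank at least $K-1$, then $\mathcal Z(a)\subseteq\mathcal Z(b)$; and a point of $F$ which sees an active point is active.
Thus $G$ is a ranked poset with the same maximal points as $F$.
The points of $F$ keep their rank, $b^*$ has rank $K-1$, and $z_Z$ has the rank of the points of $Z$.
Note that a point of $F$ which is not active sees no new points.

To each $g\in G$ we attach a nonempty set $W_g\subseteq W$, by putting $W_b=W_{b^*}=f^{-1}(b)$ and $W_{z_Z}=Z$.
Let $\tp(g)$ be the common type of its elements.

\begin{lemma}\label{lemTypes}
\leavevmode
\begin{enumerate}
\item If $g<g'$, then every $x\in W_g$ sees some $y\in W_{g'}$. If $i=1$, then moreover $y\neq x$.
\item If $x\in W_g$ and $x\leq y$, then $\tp(g')=\tp(y)$ for some $g'\geq g$.
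\item The same types occur in $G$ and in $W$, and the type of a named point occurs exactly once in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows by inspecting the definition of the order.
For its last part, the sets $W_g$ are disjoint except for $W_b=W_{b^*}$, and $b,b^*$ are incomparable if $i=1$.
For the second item take $g'=f(\hat y)$, unless $g=f(\hat y)^*$, in which case take $g'=g$.
For the third, $y$ and $f(\hat y)$ have the same type.
If $y$ is named, then $y=\hat y$, so $y$ lies in no block, and we did not add a point $f(y)^*$.
\end{proof}

\begin{lemma}\label{lemValid}
The poset $G$ validates $A_i$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemRank} takes care of $\Grz$ and $\Max$.
Suppose that the antecedent of one of the other axioms holds at $a\in G$ under a valuation $\val\cdot_G$.
Then $a$ has rank $K$, so $a\in F$.
Fix $x\in f^{-1}(a)$.
Define an admissible valuation on $W$ by letting $q_1,\dots,q_K$ denote the sets $Q_\tau$ seen by $x$, and letting each other variable $r$ of the axiom denote $f^{-1}\val r_G$.
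We work above $x$ in $W$ and above $a$ in $G$.
In both places $\rho_n$ defines the points of rank $n$.
By $\Lad$, the variables $r$ hold above $a$ only at points of ranks $2,\dots,5$.

Say that a formula $\chi$ is {\em $n$-traced} if it holds above $a$ only at points of rank at most $n$ and, for each $y\geq x$,
\[
y\text{ satisfies }\dd\chi\iff\tr(y)\cap\val\chi_G\neq\varnothing .
\]
The variables $r$ are $5$-traced by definition, and $\rho_2,\rho_3$ are $5$-traced by $(*)$.

\medskip\noindent{\em Claim 1. For each triple $\bar r$ of the axiom, $\Gamma_i(\bar r)$ holds at $x$.}

If $y\geq x$ satisfies some $r_l$, then so does $f(y)$.
This point has rank at most $5$, so the points above it in $G$ are those of $\tr(y)$.
Hence $y$ and $f(y)$ agree on $\Lambda$, $\dd r_0$, $\dd r_1$ and $\dd r_2$, and $\Lad(\bar r)$ holds at $x$.

Since final points see no new points, any $y\geq x$ whose trace contains a final point satisfying $\See(\bar r)$ itself satisfies $\See(\bar r)$.
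Also, every point of rank $K-1$ in $G$, other than a point $b^*$ when $i=1$, sees a final point.

Let $i=1$.
Since $a$ sees $b$ whenever it sees $b^*$, the formula $\dd I$ holds at $x$.
The trace of any $y\geq x$ of rank $K-1$ contains a final point, and this point satisfies $\See(\bar r)$ by assumption.
So $\gamma_1(\See(\bar r))$ holds at $x$.

Let $i=2$.
A witness for $\gamma_2(\See(\bar r))$ at $a$ sees a final point $b$, which satisfies $\See(\bar r)$.
Choose $y\geq x$ with $f(y)=b$.
If $u\geq y$ has rank $K-1$, then $f(\hat u)=b$ by finality, so $u$ satisfies $\See(\bar r)$.
Thus $y$ witnesses $\gamma_2(\See(\bar r))$ at $x$.
This proves the claim.

\medskip\noindent{\em The axioms $\Step_{i,e}$.}
Let $6\leq n\leq K-2$, and let $\psi$ be a Boolean combination of formulas $\dd\chi$ with $\chi$ being $(n-1)$-traced.
If $y\geq x$ has rank $n$, then $y$ and $f(\hat y)$ agree on $\psi$, by $(*)$ and because $f(\hat y)$ sees no new points.
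It follows that $\rho_n\wedge\psi$ is $n$-traced.
Applying this first to the formulas $P_l\wedge\psi_l$ and $P_l\wedge\psi'_l$, and then to $C_e$ and $C'_e$, we see that the latter two are $(K-2)$-traced.
Moreover, no new point above $a$ has the right rank to satisfy them.

So $\dd C_e$ holds at $x$.
By Claim~1 and $\Step_{i,e}$ in $W$, some $y\geq x$ satisfies $T\wedge\dd I\wedge\dd C'_e\wedge\neg\dd C_e$.
Its trace contains a point of rank $K-1$, a point satisfying $C'_e$, and no point satisfying $C_e$.
By $(*)$ the same is true of $\up f(\hat y)$, so $f(\hat y)$ witnesses the consequent at $a$.

\medskip
The remaining axioms have a single triple $\bar r$.
For $w\geq x$ of rank between $2$ and $5$, put $\pi(w)=f(w)$ if $w\in\dom f$, and $\pi(w)=z_Z$ if $w$ lies in the block $Z$.
In either case $\pi(w)\geq a$.

\medskip\noindent{\em Claim 2. The points $w$ and $\pi(w)$ agree on $\Nx(\bar r)$.}

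This is clear if $w\in\dom f$.
Otherwise, the points above $\pi(w)$ are $\pi(w)$ itself and the elements of $\tr(w)$.
If either of $w,\pi(w)$ satisfies $\Nx(\bar r)$, then $\pi(w)$ satisfies $\dd r_0\wedge\dd r_1$, so by $\Lad(\bar r)$ it satisfies none of $r_0,r_1,r_2$.
The two points then agree on each $\dd r_l$, which proves the claim.

\medskip\noindent{\em The axiom $\Stop$.}
By Claim~1 and $\Stop$ in $W$, some $y\geq x$ of rank $K-1$ satisfies $\See(\bar r)\wedge\neg\dd\Nx(\bar r)$.
By $(*)$, the point $f(\hat y)$ satisfies $\See(\bar r)$.
Every point above it in $G$ of rank between $2$ and $5$ is $\pi(w)$ for some $w\geq y$, so by Claim~2 it also satisfies $\neg\dd\Nx(\bar r)$.

\medskip\noindent{\em The axiom $\Grow_i$.}
Let $Y$ be the set of points above $x$ satisfying $I\wedge\See(\bar r^+)$.
It is nonempty by Claim~1 and $\Grow_i$ in $W$.
Let $y\in Y$ and $b=f(\hat y)$.
By $(*)$ and Claim~2, each of $r_1$, $r_2$ and $\Nx(\bar r)$ holds somewhere in $(\up b\setminus\{b\})\cup\mathcal Z(b)$.
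So the consequent at $a$ is witnessed by $b$ if $b$ is active, and by $b^*$ if $b^*$ exists.

The only case left is that every $y\in Y$ is named, with $f(y)$ final.
We show that this is impossible.
As there are named points, $i=2$.
No $y\in Y$ sees another point of rank $K-1$: if $u\geq y$ has that rank, then $f(\hat u)=f(y)$, so $u$ has the type of $y$, and $u=y$.

Put $\bar r^{(0)}=\bar r$ and $\bar r^{(n+1)}=(\bar r^{(n)})^+$.
We show by induction that $\Gamma_2(\bar r^{(n)})$ holds at $x$, the base case being Claim~1.
If it holds for $n$, then by $\Grow_2$ some $y\geq x$ satisfies $I\wedge\See(\bar r^{(n+1)})$.
By \eqref{eqShift} we have $y\in Y$, so $y$ also satisfies $\boxdot(I\to\See(\bar r^{(n+1)}))$.
Since \eqref{eqShift} also gives $\Lad(\bar r^{(n+1)})$ at $x$, the induction is complete.

Now $\Stop$ yields, for each $n\geq1$, a point $y_n\geq x$ satisfying
\[I\wedge\See(\bar r^{(n)})\wedge\neg\See(\bar r^{(n+1)}).\]
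By \eqref{eqShift}, these points are distinct and belong to $Y$.
But there are only finitely many named points.
\end{proof}

\begin{theorem}\label{thmFMP}
The following sets have the finite model property:
\begin{enumerate}
\item $A_1$, in $\LL_\boxdot$ and in $\LL_{\boxdot\forall}$;
\item $A_1\cup\{\Lob\}$, in $\LL_\Box$ and in $\LL_{\Box\forall}$;
\item $A_2$, in $\LL_\boxdot$, in $\LL_{\boxdot\forall}$ and in $\LL_{\boxdot\neq}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is not derivable.
Let $W$ be the submodel of the canonical Kripke model generated by a point refuting $\varphi$, and let $R$ be its relation for $\boxdot$ or $\Box$, whichever is primitive.
We use the following standard facts~\cite{CZ,KS}.
The relation $R$ is transitive (in the second case, because $\Lob$ proves $\Box p\to\Box\Box p$), and $\boxdot$ is interpreted by its reflexive closure $\leq$.
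The relation for $\forall$, if present, is universal, and the relation for $\els$, if present, contains all pairs of distinct points.

With the definable sets as admissible sets, $(W,\leq)$ is a general frame validating the relevant $A_i$.
Let $\tp(x)$ be the set of subformulas of $\varphi$ true at $x$.
Call $x$ named if it satisfies $\els\chi\wedge\neg\chi$ for some subformula $\els\chi$ of $\varphi$.
Such an $x$ is the only point refuting $\chi$.
Hence there are finitely many named points, each is the only point of its type, and there are none if $i=1$.

Form $G$ as above.
It validates $A_i$ by Lemma~\ref{lemValid}, and $\Lob$ because it is a finite poset.
If the language is $\LL_{\boxdot\neq}$, we make one further change.
For each $g\in G$ whose type is not that of a named point, add a minimal point $g^\circ$ with the same strict successors as $g$, and put $W_{g^\circ}=W_g$.
The upsets generated by $g$ and $g^\circ$ are isomorphic, so Lemmas~\ref{lemTypes} and~\ref{lemValid} remain true.
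All types other than those of named points now occur at least twice.

Let a variable hold at $g$ if and only if it belongs to $\tp(g)$.
We show by induction that the same is true of every subformula of $\varphi$, so that $G$ refutes $\varphi$.
The case of $\boxdot$ follows from the first two items of Lemma~\ref{lemTypes}, and that of $\forall$ from the third.
For the other modalities, fix $x\in W_g$.

If $\Box\psi\in\tp(g)$ and $g<g'$, then $x\mathrel Ry$ for some $y\in W_{g'}$, because $i=1$; so $\psi\in\tp(g')$.
If $\Box\psi\notin\tp(g)$, then by $\Lob$ some $R$-successor $y$ of $x$ satisfies $\Box\psi\wedge\neg\psi$.
There is $g'\geq g$ of the type of $y$, and $g'\neq g$ since their types differ.

If $\els\psi\in\tp(g)$, then $\psi$ holds at all points of $W$ other than $x$.
Either it also holds at $x$, or $x$ is named and $g$ is the only point of its type.
In both cases $\psi\in\tp(g')$ for all $g'\neq g$.
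If $\els\psi\notin\tp(g)$, then $x$ has an $\els$-successor $y$ refuting $\psi$.
Some $g'\neq g$ has the type of $y$, unless $y=x$ and $x$ is named.
But a named point satisfies some $\els\chi\wedge\neg\chi$, so it is not its own $\els$-successor.
\end{proof}

\section{Unaxiomatizable extensions}\label{secHard}

We now show that a punctured modality sets the machine running.
Fix $i\in\{1,2\}$ and a language $\LL'$ which contains $\els$ if $i=1$, and $\Box$ if $i=2$.
Our only use of these modalities is in the formulas
\[
\delta_1:=I\to\els\neg I,\qquad \delta_2:=I\to\Box\neg I .
\]
Let $\bar\beta_0=(\rho_2,\rho_3,\rho_4)$ and $\bar\beta_{n+1}=\bar\beta_n^+$, and write $\bar\beta_n=(\beta_n,\beta_{n+1},\beta_{n+2})$.
For a configuration $c=(s;n_1,\dots,n_k)$, define
\begin{align*}
C[c]&:=C\big(s;\langle\beta_{n_1},\beta_{n_1+1}\rangle,\dots,\langle\beta_{n_k},\beta_{n_k+1}\rangle\big),\\
\theta&:=\boxdot\big(\Lad(\bar\beta_0)\wedge(I\to\See(\bar\beta_0))\wedge\delta_i\big),\\
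\varphi_c&:=\theta\wedge T\wedge\dd I\wedge\dd C[c].
\end{align*}

\begin{lemma}\label{lemStep}
If $c\to d$, then $\varphi_c\to\dd(\varphi_d\wedge\neg\dd C[c])$ belongs to $\Der_{\LL'}(A_i)$.
\end{lemma}

\begin{proof}
Write $\vdash_\theta\psi$ if $\theta\to\psi$ is derivable.
Since $\theta$ implies $\boxdot\theta$, these formulas are closed under necessitation for $\boxdot$.
First we note that, for every $\psi$,
\begin{equation}\label{eqAgree}
\vdash_\theta\dd(I\wedge\psi)\to\gamma_i(\psi).
\end{equation}
For $i=2$, this is because $I\wedge\psi\wedge\delta_2$ implies $\boxdot(I\to\psi)$.
For $i=1$, the formula $I\wedge\psi\wedge\delta_1$ implies $\forall(I\to\psi)$, and $\dd\forall p\to\boxdot p$ is derivable in the basic calculus.

By \eqref{eqShift}, we have $\vdash_\theta\Lad(\bar\beta_n)$ for all $n$.
It follows by induction that
\[\vdash_\theta T\wedge\dd I\to\Gamma_i(\bar\beta_n).\]
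Indeed, the base case follows from the definition of $\theta$ and \eqref{eqAgree}, and the inductive step from $\Grow_i$ and \eqref{eqAgree}.

Let the step from $c=(s;n_1,\dots,n_k)$ to $d=(s';n'_1,\dots,n'_k)$ use the instruction $e=(s,j,o,s')$.
In $\Step_{i,e}$, substitute $\bar\beta_{n'_j}$ for $\bar r^0$, and $\bar\beta_{n_l}$ for $\bar r^l$ when $l\geq1$, except that $\bar r^j$ is replaced by $\bar\beta_{n'_j}$ if $o=\sf dec$.
This turns $C_e$ into $C[c]$ and $C'_e$ into $C[d]$, and the lemma follows.
\end{proof}

The next argument plays an ascending chain against $\Grz$.
This idea comes from Fine's incomplete logic~\cite{Fine74}, and from its topological and algebraic versions due to Shehtman~\cite{Sh80} and Litak~\cite{Litak}.

\begin{lemma}\label{lemInfinite}
If $c$ is not terminating, then $\neg\varphi_c$ is valid on every space validating $A_i$.
\end{lemma}

\begin{proof}
Let $c=d_0\to d_1\to\cdots$, and take any valuation on such a space.
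Put $D_0=\val{\varphi_c}$ and $D_{n+1}=\val{\varphi_{d_{n+1}}\wedge\neg\dd C[d_n]}$.
By Lemma~\ref{lemStep} and soundness, $D_n\subseteq\cl D_{n+1}$.
For $l\leq n$ we thus have $D_l\subseteq\cl D_n\subseteq\cl\val{C[d_n]}$, and the last set is disjoint from $D_{n+1}$.
So the sets $D_n$ are pairwise disjoint.

It follows that $E=\bigcup_nD_{2n}$ and $O=\bigcup_nD_{2n+1}$ are disjoint, and each lies in the closure of the other.
Let $p$ denote $E$.
Then every point of $E$ satisfies $\dd(\neg p\wedge\dd p)$, so the consequent of $\Grz$ holds nowhere.
Hence $E$ is empty, and so is $D_0$.
\end{proof}

\begin{lemma}\label{lemModel}
If $c$ is terminating, then $\varphi_c$ is satisfiable on a Noetherian poset validating $A_i$.
If moreover the state $h$ cannot be reached from $c$, then so is $\varphi_c\wedge\neg\dd S_h$.
\end{lemma}

\begin{proof}
The poset has maximal points $m_1,\dots,m_K$, and the further points listed below.
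Here $n\in\mathbb N$, $j$ is a counter, and $d=(s;n_1,\dots,n_k)$ ranges over the configurations reachable from $c$, including $c$.
The index $\alpha$ takes the single value $\omega$ if $i=1$, and all finite values $\alpha\geq3$ if $i=2$.
\[
\begin{array}{c|c|l}
\text{point}&\text{rank}&\text{lies below}\\ \hline
w_n&\min(n+2,5)&w_l\text{ for }l\leq n-2\\
p_{j,n}&5+j&w_l\text{ for }l\leq n\\
v_d&5+k+s&p_{1,n_1},\dots,p_{k,n_k}\\
u_\alpha&K-1&w_l\text{ for }l<\alpha\\
t_d&K&v_d,\text{ all }u_\alpha,\text{ and all }t_{d'}\text{ with }d\to d'
\end{array}
\]
In addition, a point listed with rank $n$ lies below $m_1,\dots,m_n$.
Take the reflexive, transitive closure.
Since $c$ is terminating, this is a Noetherian poset.
The listed ranks do not increase as we move up, so they are the actual ranks.
By Lemma~\ref{lemRank}, we only need to check $\Grow_i$, $\Stop$ and $\Step_{i,e}$ at a point $t_d$ above which each $\rho_n$ defines rank $n$.
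We work above this point.

Suppose that $\Gamma_i(\bar r)$ holds at $t_d$.
Then each of $r_0,r_1,r_2$ holds somewhere, and only at points $w_l$.
Choose any $w_n,w_{n'},w_{n''}$ satisfying them, in this order.
By $\Lad(\bar r)$, the point $w_{n'}$ is incomparable with the other two, so $|n-n'|=|n'-n''|=1$.
Also $w_n$ does not see $w_{n''}$, so $n''\notin\{n,n-2\}$.
Hence $n'=n+1$ and $n''=n+2$.
As the choice was arbitrary, $r_0,r_1,r_2$ hold exactly at $w_n,w_{n+1},w_{n+2}$, respectively.
It follows that $\Nx(\bar r)$ holds exactly at $w_{n+3}$.
So $\Grow_1$ is witnessed by $u_\omega$, $\Grow_2$ by $u_{n+4}$, and $\Stop$ by $u_{n+3}$.

With the same notation, a point $p_{j,l}$ satisfies $\langle r_0,r_1\rangle$ iff $l=n$, satisfies $\langle r_1,r_2\rangle$ iff $l=n+1$, and satisfies $\langle\rho_2,\rho_3\rangle$ iff $l=0$.
Suppose now that the antecedent of $\Step_{i,e}$ holds at $t_d$.
Applying this to each triple, we find a step $d_1\to d_2$, with $d_1$ reachable from $d$, such that $C_e$ holds exactly at $v_{d_1}$ and $C'_e$ exactly at $v_{d_2}$.
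By termination, $d_1$ is not reachable from $d_2$.
Thus $t_{d_2}$ witnesses the consequent, and the poset validates $A_i$.

Finally, let $q_j$ denote $\{m_j\}$.
Then $\rho_n$ defines rank $n$ everywhere, and $\beta_n$ holds exactly at $w_n$.
The formula $\delta_i$ holds everywhere, since there is only one point $u_\alpha$ if $i=1$, and these points are pairwise incomparable if $i=2$.
So $\varphi_c$ holds at $t_c$.
If $h$ cannot be reached from $c$, then $S_h$ holds nowhere.
\end{proof}

We can now settle all of the transfer problems.

\begin{theorem}\label{thmMain}
Let $\LL\subsetneq\LL'$ be two of the six topological languages.
Completeness transfers from $\LL$ to $\LL'$ if and only if $(\LL,\LL')$ is $(\LL_\boxdot,\LL_{\boxdot\forall})$ or $(\LL_\Box,\LL_{\Box\forall})$.
In every other case there is a finite set $A\subseteq\LL$ such that:
\begin{enumerate}
\item $A$ has the finite model property in $\LL$, so that $\Der_\LL(A)=\Val_\LL(A)$ is decidable;
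\item $\Val_{\LL'}(A)$ is $\Sigma^1_1$-hard;
\item every set of formulas between $\Der_{\LL'}(A)$ and $\Val_{\LL'}(A)$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
The two positive cases are Lemma~\ref{lemUniv}.
Consider any other pair.
If $\LL'$ contains $\Box$ and $\LL$ does not, take $i=2$ and $A=A_2$.
Otherwise, $\LL'$ contains $\els$ and $\LL$ does not.
We then take $i=1$, with $A=A_1\cup\{\Lob\}$ if $\LL$ contains $\Box$, and $A=A_1$ if it does not.
The first item is Theorem~\ref{thmFMP}.

Recall that Noetherian posets validate $\Lob$.
So by Lemmas~\ref{lemInfinite} and~\ref{lemModel}, we have $\neg\varphi_c\in\Val_{\LL'}(A)$ if and only if $c$ is not terminating.
The second item follows from Lemma~\ref{lemMachine}.
Since $\Der_{\LL'}(A)$ is recursively enumerable, $A$ is not complete in $\LL'$.

For the third item, let $c=c'_m$.
If $h$ can be reached from $c$, then $\varphi_c\to\dd S_h$ belongs to $\Der_{\LL'}(A)$, by repeated use of Lemma~\ref{lemStep}.
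If it cannot, then this formula is not in $\Val_{\LL'}(A)$, by Lemma~\ref{lemModel}.
We conclude by Lemma~\ref{lemMachine}.
\end{proof}

In the notation of~\cite{KS}, the logic $L\mathbf U$ is topologically complete whenever $L$ is.
On the other hand, $L\mathbf D$ is incomplete for a finitely axiomatizable extension $L$ of $\sf Grz$ with the finite model property, and $L\mathbf D^+$ is incomplete for such an extension of $\sf GL$.

\section{Concluding remarks}

We have seen that among the standard enrichments of topological modal logic, only the universal modality can be relied upon to preserve completeness.
Since a $\Sigma^1_1$-hard set is not $\Pi^1_1$, the other enrichments cannot be rescued even by a recursive calculus with $\omega$-rules.
The two counterexamples also separate the two punctured modalities.
One unique point is enough to start the machine described by $A_1$.
For $A_2$, the axiom $\Stop$ ensures that no finite number of unique points is enough, and it takes the derivative to isolate infinitely many points at once.

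We have only given a lower bound for $\Val_{\LL'}(A)$.
It would be interesting to know how complex this set can be when $A$ is finite and has the finite model property in $\LL$, and in particular whether it can be as complex as full second-order logic.

Finally, Lemma~\ref{lemInfinite} applies to arbitrary spaces, but the models that we construct are posets, and these are not $T_1$.
We leave open what happens when completeness is understood relative to Hausdorff spaces, or to metrizable ones.

\begin{thebibliography}{99}

\bibitem{BtC}
N.~Bezhanishvili and B.~ten Cate.
Transfer results for hybrid logic. Part I: the case without satisfaction operators.
{\em Journal of Logic and Computation}, 16:177--197, 2006.

\bibitem{CZ}
A.~Chagrov and M.~Zakharyaschev.
{\em Modal Logic}.
Oxford University Press, 1997.

\bibitem{FD}
D.~Fern\'andez-Duque.
Taming the `elsewhere': On expressivity of topological languages.
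arXiv preprint, 2021.

\bibitem{Fine74}
K.~Fine.
An incomplete logic containing S4.
{\em Theoria}, 40:23--29, 1974.

\bibitem{Fine85}
K.~Fine.
Logics containing K4. Part II.
{\em Journal of Symbolic Logic}, 50:619--651, 1985.

\bibitem{GG}
G.~Gargov and V.~Goranko.
Modal logic with names.
{\em Journal of Philosophical Logic}, 22:607--636, 1993.

\bibitem{GP}
V.~Goranko and S.~Passy.
Using the universal modality: gains and questions.
{\em Journal of Logic and Computation}, 2:5--30, 1992.

\bibitem{Ku06}
A.~Kudinov.
Topological modal logics with difference modality.
In {\em Advances in Modal Logic}, volume~6. College Publications, 2006.
arXiv:1011.5687.

\bibitem{KS}
A.~Kudinov and V.~Shehtman.
Derivational modal logics with the difference modality.
In {\em Leo Esakia on Duality in Modal and Intuitionistic Logics}. Springer, 2014.
arXiv:1405.6700.

\bibitem{KM}
A.~V. Kuznetsov and A.~Yu. Muravitsky.
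On superintuitionistic logics as fragments of proof logic extensions.
{\em Studia Logica}, 45:77--99, 1986.

\bibitem{Litak}
T.~Litak.
Modal incompleteness revisited.
{\em Studia Logica}, 76:329--342, 2004.

\bibitem{MT}
J.~C.~C. McKinsey and A.~Tarski.
The algebra of topology.
{\em Annals of Mathematics}, 45:141--191, 1944.

\bibitem{Minsky}
M.~Minsky.
{\em Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Rogers}
H.~Rogers.
{\em Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{Sh80}
V.~Shehtman.
Topological models of propositional logics (in Russian).
{\em Semiotika i Informatika}, 15:74--98, 1980.

\bibitem{Sh99}
V.~Shehtman.
`Everywhere' and `here'.
{\em Journal of Applied Non-Classical Logics}, 9:369--379, 1999.

\end{thebibliography}

\end{document}
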